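\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\vv}{{\bf v}}
\def\dt{\partial_t}
\def\dx{\partial_x}
\def\dz{\partial_z}
\def\e{\epsilon}

\begin{document}

\title{The inviscid limit of discontinuous plane-parallel flows by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nguyen and Sueur proved that a plane-parallel Euler flow with a jump transversal to a wall is a strong limit of smooth no-slip Navier-Stokes flows, in $L^2\times L^p$ with $1<p<2$. Their proof constructs a boundary layer, a transition layer and an interaction layer. We give a short proof which uses no layer and no energy estimate. The Euler flow is approximated by smooth Euler flows supported away from the wall, and these are compared with viscous flows by one application of the maximum principle. The argument covers all $1\le p<\infty$ and all data in $L^2\times L^p$.
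\end{abstract}

\section{Introduction}

This note concerns slightly viscous incompressible flows in the half-space $\{(x,y,z): z>0\}$. The velocity $\vv^\e$ and the pressure $\pi^\e$ obey the Navier-Stokes equations with the no-slip condition:
\begin{equation}\label{3dNS}
\dt \vv^\e+(\vv^\e\cdot\nabla)\vv^\e+\nabla \pi^\e=\e\Delta\vv^\e,\qquad
\operatorname{div}\vv^\e=0,\qquad \vv^\e|_{z=0}=0 .
\end{equation}
An Euler flow may slip along the wall and may be discontinuous, whereas a viscous flow does neither. Thin layers therefore form as $\e\to0$, and they are the main obstacle to passing to the limit; see the survey \cite{MM}.

\bigskip\noindent
We consider the plane-parallel flows of DiPerna and Majda \cite{DM}, whose velocity is $(u^\e(t,z),v^\e(t,x,z),0)$ and whose pressure is zero. We omit the third component and write
$$\RR_+=(0,+\infty),\qquad \Omega=\RR\times\RR_+,\qquad \Delta=\dx^2+\dz^2 .$$
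The problem \eqref{3dNS} becomes
\begin{equation}\label{NS}
\dt u^\e=\e\dz^2u^\e,\qquad \dt v^\e+u^\e\dx v^\e=\e\Delta v^\e,\qquad (u^\e,v^\e)|_{z=0}=0 .
\end{equation}
The Euler equations become
\begin{equation}\label{Euler}
\dt u^0=0,\qquad \dt v^0+u^0\dx v^0=0,
\end{equation}
and the flow issued from $\vv_0=(u_0,v_0)$ is
\begin{equation}\label{flow}
\vv^0=(u^0,v^0),\qquad u^0(t,z)=u_0(z),\qquad v^0(t,x,z)=v_0(x-tu_0(z),z).
\end{equation}

\bigskip\noindent
In a periodic channel, Mazzucato and Taylor \cite{MT} established the inviscid limit for such flows by semigroup methods, and described the boundary layer by a parametrix. Expansions with correctors were justified for regular data in \cite{MNW,GKLMN}, and recently for anisotropic viscosity in \cite{GMM}. On the torus, Bardos, Titi and Wiedemann \cite{BTW} obtained weak convergence for all $L^2$ data, from compactness and a uniqueness lemma for the transport equation.

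Nguyen and Sueur \cite{NS} treated a discontinuity which meets the wall. They assume that $1<p<2$, that $u_0\in H^2(\RR_+)$, and that $v_0$ is $W^{2,p}$ on each side of $\{x=0\}$, with a jump in $v_0$ but none in $\dx v_0$. Their Theorem 1.1 asserts that some smooth solutions of \eqref{NS}, whose initial data are chosen in the proof, converge to $\vv^0$ in $L^\infty(0,T;X)$, where
$$X:=L^2(\RR_+)\times L^p(\Omega),\qquad \|(u,v)\|_X:=\|u\|_{L^2}+\|v\|_{L^p}.$$
The proof builds four profiles and estimates their derivatives. One term of the resulting error has size $\e^{1/p-1/2}$, which excludes $p\ge2$.

\bigskip\noindent
We prove the following statement, which contains theirs.

\begin{theorem}\label{main}
Let $1\le p<\infty$, let $\vv_0\in X$, and let $\vv^0$ be given by \eqref{flow}. There are solutions $\vv^\e=(u^\e,v^\e)$ of \eqref{NS}, $0<\e\le1$, of class $C^\infty$ on $[0,+\infty)\times\overline\Omega$, such that for every $T>0$,
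\begin{equation}\label{conv}
\sup_{0\le t\le T}\|\vv^\e(t)-\vv^0(t)\|_X\longrightarrow0\qquad\text{as }\e\to0 .
\end{equation}
\end{theorem}

The idea is that the norm of $X$ sees neither the trace on the wall nor the jump. Both can be removed by a small change of the data, and formula \eqref{flow} shows that the Euler flow then changes little and never recreates them. The modified flow satisfies the no-slip condition exactly and the viscous equations up to $O(\e)$, so it needs no corrector.

The tools are classical. Among works on plane-parallel flows, the closest in spirit is the semigroup approach of \cite{MT}, which already dispenses with correctors. The combination of data supported in the interior with the maximum principle appears, for advection-diffusion on compact manifolds, in Karrasch and Schilling \cite[Section 3.1]{KS}, who follow Krol \cite{Krol}. Our point is that this device suffices once the density argument is made on the explicit inviscid flow. We then need no $L^p$ stability theory for the viscous equation, no compactness, and no uniqueness theorem for rough transport. The only result quoted is the solvability of a linear parabolic equation with smooth coefficients and data, at fixed $\e$.

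Two comments on the scope are in order. First, unlike the expansion in \cite{NS}, our argument gives neither the shape of the layers nor a rate in \eqref{conv}. Second, as in \cite{NS}, the viscous data are chosen in the proof. Section \ref{sec-other}, which is not needed for Theorem \ref{main}, shows that for $1<p\le2$ any data converging to $\vv_0$ would do.

\section{Regularized inviscid flows}\label{sec-euler}

The map $(x,z)\mapsto(x-tu_0(z),z)$ translates each horizontal line, so it preserves Lebesgue measure on $\Omega$. Hence $v^0(t)$ is well defined in $L^p(\Omega)$. If $u_0$ is bounded, as it is in \cite{NS}, this change of variables also shows that $\vv^0$ solves \eqref{Euler} in the sense of distributions with datum $\vv_0$: for $\varphi\in C_c^\infty([0,T)\times\Omega)$,
$$\int_0^T\!\!\int_\Omega v^0\,(\dt+u_0\dx)\varphi
=\int_\Omega v_0\int_0^T\frac{d}{dt}\big[\varphi(t,x+tu_0(z),z)\big]\,dt
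=-\int_\Omega v_0\,\varphi|_{t=0}.$$

Given $a\in C_c^\infty(\RR_+)$ and $b\in C_c^\infty(\Omega)$, the Euler flow issued from $(a,b)$ is $(a,w)$, where
\begin{equation}\label{defw}
w(t,x,z):=b(x-ta(z),z),\qquad \dt w+a\dx w=0 .
\end{equation}
The function $w$ is smooth, and for $0\le t\le T$ its support stays in a compact subset of the open half-plane $\Omega$. Such flows approximate $\vv^0$.

\begin{lemma}\label{lem-dense}
There is a constant $C_b$, depending only on $b$ and $p$, such that
\begin{equation}\label{dense}
\|v^0(t)-w(t)\|_{L^p}\le\|v_0-b\|_{L^p}+C_b\big(t\,\|u_0-a\|_{L^2}\big)^{1/p}.
\end{equation}
Consequently, for any $T,\delta>0$ one can choose $a$ and $b$ so that $\|\vv^0(t)-(a,w(t))\|_X\le\delta$ for $0\le t\le T$.
\end{lemma}

\begin{proof}
Let $\tilde w:=b(x-tu_0(z),z)$. Preservation of measure gives $\|v^0(t)-\tilde w(t)\|_{L^p}=\|v_0-b\|_{L^p}$. On each horizontal line, $\tilde w$ and $w$ are translates of $b(\cdot,z)$, so
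$$\int_\RR|\tilde w-w|\,dx\le t\,|u_0(z)-a(z)|\,m(z),\qquad m(z):=\int_\RR|\dx b(x,z)|\,dx .$$
The function $m$ is bounded and compactly supported. By the Cauchy-Schwarz inequality,
$$\|\tilde w(t)-w(t)\|_{L^p}^p\le(2\|b\|_{L^\infty})^{p-1}\,\|m\|_{L^2}\;t\,\|u_0-a\|_{L^2},$$
and \eqref{dense} follows. For the last assertion, choose first $b$ close to $v_0$ in $L^p$, and then $a$ close to $u_0$ in $L^2$.
\end{proof}

\section{Viscous flows}

We first fix $a,b,w$ as in Section \ref{sec-euler}, solve \eqref{NS} with data $(a,b)$, and show that the solution stays within $O(\e)$ of $(a,w)$. The theorem then follows by letting $(a,b)$ approach $\vv_0$ slowly as $\e\to0$.

\subsection{Construction of the viscous solution}\label{sec-cons}

Let $0<\e\le1$. Extend $a$ to an odd function in $C_c^\infty(\RR)$ and set
$$u(t):=G_{\e t}*a,\qquad G_s(z):=(4\pi s)^{-1/2}e^{-z^2/(4s)} .$$
Then $u$ is smooth up to $t=0$, with bounded derivatives of all orders. It solves $\dt u=\e\dz^2u$ and, being odd, vanishes at $z=0$. Since $\|G_s\|_{L^1}=1$ and $\dt u=\e\,G_{\e t}*a''$, we have
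\begin{equation}\label{estu}
|u|\le\|a\|_{L^\infty},\qquad \|u(t)-a\|_{L^q(\RR_+)}\le\e t\,\|a''\|_{L^q(\RR_+)}\quad(q=2,\infty).
\end{equation}

Next, let $L:=\dt+u\dx-\e\Delta$. We use the following classical fact: \emph{if $\e>0$, if $u$ is smooth and bounded together with all its derivatives, and if $b\in C_c^\infty(\Omega)$, then the problem
$$Lv=0,\qquad v|_{z=0}=0,\qquad v|_{t=0}=b$$
has a solution $v\in C^\infty([0,+\infty)\times\overline\Omega)$ which is bounded on $[0,T]\times\overline\Omega$ for each $T$.} This is the unique solvability theorem in H\"older spaces \cite[Chapter IV, Theorem 5.2]{LSU}, applied at every order and for every $T$. All compatibility conditions hold because $b$ vanishes near the wall. We take no quantitative bound from that theorem.

The pair $(u,v)$ is a smooth solution of \eqref{NS} with data $(a,b)$.

\subsection{Remainders}

The difference $u-a$ is controlled by \eqref{estu}. For $v-w$ we have a pointwise bound.

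\begin{proposition}\label{prop-point}
For each $T>0$ there is a constant $C$, depending on $a,b,T$ but not on $\e\in(0,1]$, such that
$$|v-w|\le C\e\,e^{-|x|-z}\qquad\text{on }[0,T]\times\overline\Omega .$$
\end{proposition}

\begin{proof}
The function $r:=v-w$ is smooth and bounded on $[0,T]\times\overline\Omega$, and it vanishes at $t=0$ and at $z=0$. By \eqref{defw},
\begin{equation}\label{eqr}
Lr=\e\Delta w-(u-a)\dx w .
\end{equation}
Now $w$ is independent of $\e$ and compactly supported, and $|u-a|\le\e T\|a''\|_{L^\infty}$. Hence $|Lr|\le K\e\,e^{-|x|-z}$ for some $K=K(a,b,T)$.

Put $\lambda:=\|a\|_{L^\infty}+3$. Each of the four exponentials $E=e^{\lambda t\pm x\pm z}$ satisfies
$$LE=(\lambda\pm u-2\e)E\ge E .$$
Thus, for $\sigma\in\{-1,1\}$ and $\eta>0$, the function
$$h:=K\e\,e^{\lambda t+\sigma x-z}+\eta\,e^{\lambda t+z}\cosh x-r$$
satisfies $Lh>0$. It is positive at $t=0$ and at $z=0$, and it tends to $+\infty$ as $|x|+z\to\infty$, uniformly in $t\in[0,T]$. If $h$ were negative somewhere, it would attain its minimum at a point with $0<t\le T$ and $z>0$. There $\dt h\le0$, $\dx h=0$ and $\Delta h\ge0$, which contradicts $Lh>0$. So $h\ge0$.

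Letting $\eta\to0$ and using both values of $\sigma$, we get $r\le K\e\,e^{\lambda T-|x|-z}$. The same argument applies to $-r$.
\end{proof}

\subsection{Convergence}

Since $e^{-|x|-z}\in L^p(\Omega)$, Proposition \ref{prop-point} and \eqref{estu} give
\begin{equation}\label{rate}
\sup_{0\le t\le T}\|(u,v)(t)-(a,w(t))\|_X\le C(a,b,T,p)\,\e .
\end{equation}
For each integer $n\ge1$, let $(a_n,b_n)$ be given by Lemma \ref{lem-dense} with $T=n$ and $\delta=1/n$. Choose $1\ge\e_1>\e_2>\cdots$ tending to $0$, with $C(a_n,b_n,n,p)\,\e_n\le1/n$. For $\e_{n+1}<\e\le\e_n$, let $\vv^\e$ be the solution of Section \ref{sec-cons} with viscosity $\e$ and data $(a_n,b_n)$; for $\e>\e_1$, use the data $(a_1,b_1)$. By the triangle inequality,
$$\sup_{0\le t\le n}\|\vv^\e(t)-\vv^0(t)\|_X\le\frac2n\qquad\text{for }\e_{n+1}<\e\le\e_n .$$
Since $n\to\infty$ as $\e\to0$, Theorem \ref{main} is proved. \qed

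\subsection{Other initial data}\label{sec-other}

As a complement, we check that the convergence does not depend on our choice of data. This takes one more ingredient, the usual $L^p$ stability estimate, combined with density as is customary in semigroup theory (compare \cite{MT}).

\begin{proposition}
Let $1<p\le2$. Let $\vv^\e\in C([0,T];X)$ be any solutions of \eqref{NS} that are smooth on $(0,T]\times\overline\Omega$. If $\vv^\e(0)\to\vv_0$ in $X$, for instance if $\vv^\e(0)=\vv_0$, then \eqref{conv} holds.
\end{proposition}

\begin{proof}
Take any $a,b,w$ as in Section \ref{sec-euler}. Constants below may depend on $p$ and $T$, and otherwise only on their subscripts. The odd extension of $u^\e$ solves the heat equation in $C([0,T];L^2(\RR))$, so it equals $G_{\e t}*u^\e(0)$. It is therefore bounded for $t\ge\tau>0$, and by \eqref{estu},
\begin{equation}\label{estu2}
\|u^\e(t)-a\|_{L^2}\le\|u^\e(0)-a\|_{L^2}+\e T\|a''\|_{L^2}.
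\end{equation}
Define $L$ with $u=u^\e$, and let $r:=v^\e-w$ and $f:=Lr$, so that $f$ is given by \eqref{eqr}. The norm $\|\dx w(t,\cdot,z)\|_{L^p(\RR)}=\|\dx b(\cdot,z)\|_{L^p(\RR)}$ is bounded and compactly supported in $z$. As $p\le2$, H\"older's inequality and \eqref{estu2} give
\begin{equation}\label{estf}
\|f(t)\|_{L^p}\le C_{a,b}\,\e+C_b\|u^\e(0)-a\|_{L^2}.
\end{equation}

For $\eta>0$, the function $\beta(s):=(s^2+\eta^2)^{p/2}-\eta^p$ is smooth and convex, with $0\le\beta(s)\le|s|^p$ and $|\beta'(s)|\le p|s|^{p-1}$. Hence
$$L\beta(r)=\beta'(r)f-\e\beta''(r)|\nabla r|^2\le p|r|^{p-1}|f|,$$
and $\beta(r)$ vanishes on the wall together with its gradient. Multiply by $\chi(x/R,z/R)$, where $\chi\in C_c^\infty(\RR^2;[0,1])$ equals $1$ near the origin, and integrate by parts over $(\tau,t)\times\Omega$, using $\dx u^\e=0$. The terms containing derivatives of the cutoff are $O(1/R)$. Let $R\to\infty$, then $\eta\to0$, then $\tau\to0$. With $M:=\sup_{t\le T}\|r(t)\|_{L^p}<\infty$, we obtain
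$$M^p\le\|r(0)\|_{L^p}^p+pM^{p-1}\int_0^T\|f\|_{L^p}\,dt,
\quad\text{so}\quad M\le\|r(0)\|_{L^p}+p\int_0^T\|f\|_{L^p}\,dt .$$
Together with \eqref{dense}, \eqref{estu2} and \eqref{estf}, this yields
$$\limsup_{\e\to0}\,\sup_{t\le T}\|\vv^\e(t)-\vv^0(t)\|_X\le2\|v_0-b\|_{L^p}+C_b\Big(\|u_0-a\|_{L^2}+\|u_0-a\|_{L^2}^{1/p}\Big).$$
Let $a\to u_0$ in $L^2$, and then $b\to v_0$ in $L^p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BTW} C. Bardos, E. S. Titi and E. Wiedemann, \emph{Vanishing viscosity as a selection principle for the Euler equations: the case of 3D shear flow}, C. R. Math. Acad. Sci. Paris 350 (2012), 757--760; arXiv:1208.2352.

\bibitem{DM} R. J. DiPerna and A. J. Majda, \emph{Oscillations and concentrations in weak solutions of the incompressible fluid equations}, Comm. Math. Phys. 108 (1987), 667--689.

\bibitem{GMM} V. Galbiati, A. Mazzucato and R. Montalto, \emph{The vanishing viscosity limit and boundary layers for symmetric fluid flows with anisotropic viscosity}, arXiv:2606.17629 (2026).

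\bibitem{GKLMN} G.-M. Gie, J. P. Kelliher, M. C. Lopes Filho, A. L. Mazzucato and H. J. Nussenzveig Lopes, \emph{The vanishing viscosity limit for some symmetric flows}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 36 (2019), 1237--1280.

\bibitem{KS} D. Karrasch and N. Schilling, \emph{A Lagrangian perspective on nonautonomous advection-diffusion processes in the low-diffusivity limit}, arXiv:2102.04777 (2021).

\bibitem{Krol} M. S. Krol, \emph{On the averaging method in nearly time-periodic advection-diffusion problems}, SIAM J. Appl. Math. 51 (1991), 1622--1637.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Transl. Math. Monogr. 23, Amer. Math. Soc., 1968.

\bibitem{MM} Y. Maekawa and A. Mazzucato, \emph{The inviscid limit and boundary layers for Navier-Stokes flows}, arXiv:1610.05372 (2016).

\bibitem{MNW} A. Mazzucato, D. Niu and X. Wang, \emph{Boundary layer associated with a class of 3D nonlinear plane parallel channel flows}, Indiana Univ. Math. J. 60 (2011), 1113--1136.

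\bibitem{MT} A. Mazzucato and M. Taylor, \emph{Vanishing viscosity plane parallel channel flow and related singular perturbation problems}, Anal. PDE 1 (2008), 35--93.

\bibitem{NS} T. Nguyen and F. Sueur, \emph{Boundary-layer interactions in the plane-parallel incompressible flows}, Nonlinearity 25 (2012), 3327--3342. We refer to the version arXiv:1108.1059 of August 2011.

\end{thebibliography}

\end{document}
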